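# Negative correlation and the Euler scheme with Sobolev drift: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the results of Neuenkirch and Szölgyenyi on the Euler–Maruyama scheme for scalar SDEs with additive noise and Sobolev–Slobodeckij drift. If Brownian motion is started from Lebesgue measure, the increments of a function of it are negatively correlated. The off-diagonal terms in the quadrature error, which account for most of the work in the original proof, can therefore be dropped. The argument applies to every grid and removes both the cut-off at order 3/4 and the logarithm in the original bounds. A short supplement also removes the ε from the rate, for all moments.

## 1. Results

Fix $T>0$. Let $W$ be an $(\mathcal F_t)$-Brownian motion, let $\xi$ be $\mathcal F_0$-measurable, and let $\mu:\mathbb R\to\mathbb R$ be bounded and Borel.

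A *grid* is a sequence $0=t_0<t_1<\cdots\to\infty$ with steps at most $h$, where $0<h\le T$. A partition of $[0,T]$ is extended to a grid arbitrarily. Write $\underline s=\max\{t_k:t_k\le s\}$. The strong solution $X$ (see [Z]) and the Euler scheme $Y$ satisfy
$$X_t=\xi+\int_0^t\mu(X_s)\,ds+W_t,\qquad Y_t=\xi+\int_0^t\mu(Y_{\underline s})\,ds+W_t .$$
Constants $C$ never depend on the grid, on $h$, or on the initial value. We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$.

The hypotheses of [NS] on the drift are the following.

* **(A1)** $\mu=a+b$, where $a\in C^2$ has $a,a',a''$ bounded, and $b$ is bounded and integrable.
* **(A2)** For some $\kappa\in(0,1)$, $\displaystyle |b|_\kappa^2:=\iint\frac{|b(x)-b(y)|^2}{|x-y|^{1+2\kappa}}\,dx\,dy<\infty$.

Put $g(y)=\exp(-2\int_0^y b)$ and
$$\mathcal W_t=E\Big|\int_0^t g(\xi+W_s)\big(b(\xi+W_s)-b(\xi+W_{\underline s})\big)\,ds\Big|^2 .$$

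**Theorem A.** *Assume (A1) and let $\varepsilon\in(0,1)$. For every grid,*
$$\sup_{t\le T}E|X_t-Y_t|^2\le C_\varepsilon\Big(h^2+\sup_{t\le T}\mathcal W_t^{1-\varepsilon}\Big).\tag{i}$$
*If (A2) also holds, then*
$$\sup_{t\le T}\mathcal W_t\le Ch^{1+\kappa},\tag{ii}$$
$$\sup_{t\le T}E|X_t-Y_t|^2\le C_\varepsilon h^{1+\kappa-\varepsilon}.\tag{iii}$$

### Previous results

Neuenkirch and Szölgyenyi proved (i) in [NS, Theorem 2.4]. Their main result [NS, Theorem 3.7] bounds $\sup_t\mathcal W_t$ by

* $C(n^{-1-\kappa}+n^{-3/2})$ for the grid $t_k=Tk/n$;
* $C(1+\log n)\,n^{-1-\kappa}$ for the grid $t_k=T(k/n)^2$.

This gives the $L^2$-rates $\min\{\frac34,\frac{1+\kappa}2\}-\varepsilon$ and $\frac{1+\kappa}2-\varepsilon$ respectively [NS, Corollary 3.9]. Both grids have mesh at most $2T/n$, so **Theorem A contains all three statements**. The proof in [NS] uses a product estimate in the Sobolev space and pointwise bounds on a mixed derivative of the two-time Gaussian density. It then evaluates singular double sums separately for each grid.

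Dareiotis, Gerencsér and Lê [DGL] removed the cut-off at $3/4$. For equidistant grids and bounded drift in $\dot W^\kappa_m(\mathbb R^d)$ with $m\ge\max(d,2)$, they obtain the rate $\frac{1+\kappa}2-\varepsilon$ for the uniform error in $L^p$, $p\le m$. Their proof uses a weighted stochastic sewing lemma, heat kernel bounds, PDE estimates and maximal functions. The rate $\frac{1+\kappa}2-\varepsilon$ for $\kappa$-Hölder drift is in [BDG1], and the rate $\frac12-\varepsilon$ for bounded drift is in [DG, DGL].

Altmeyer and Chorowski [AC] gave a short spectral proof of the *unweighted* quadrature bound for stationary Markov processes on equidistant grids. It extends to initial laws with a bounded density; see also [A].

### What is new

The contribution is the proof of the quadrature bound (ii) in Section 2. It has three steps.

1. One integration by parts removes the weight.
2. Under Lebesgue initial measure, the off-diagonal terms are nonpositive and are dropped.
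3. A geometric series passes to a fixed starting point.

There is no sewing, no PDE estimate, no derivative of a heat kernel, and no computation specific to a grid. Unlike [DGL], the argument is one-dimensional.

Computing under the invariant measure and changing the initial law through a density bound follows [AC]. The sign in Lemma 1 is an instance of a classical effect of time reversal for reversible processes (cf. [DFGW]). Section 3 is a condensed form of the Zvonkin–Girsanov reduction of [NS], proved in full. Section 4 is a supplement and is not needed for Theorem A. The proofs use only Plancherel's theorem and textbook stochastic calculus.

## 2. The quadrature estimate

In this section $B=x+W$ with $x\in\mathbb R$. We write $\mathbf E[\,\cdot\,]=\int_{\mathbb R}E[\,\cdot\,]\,dx$, which corresponds to starting $B$ from Lebesgue measure. By translation invariance, for $r\le s$ and Borel $F$,
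$$\mathbf E\,F(B_r,B_s-B_r)^2=E\,\|F(\cdot,W_{s-r})\|_2^2.\tag{1}$$

**Lemma 1 (negative correlation).** *Let $H$ be Borel and of at most linear growth, with $\|H(\cdot+z)-H\|_2\le C(1+z^2)$ for all $z$. Then for $0\le r\le s\le u\le v$,*
$$\mathbf E\big[(H(B_s)-H(B_r))\,(H(B_v)-H(B_u))\big]\le0 .$$

*Proof.* We may assume that $\alpha=s-r$ and $\beta=v-u$ are positive. Let $P_t$ be the heat semigroup and put $q_t=P_tH-H$. By Minkowski's inequality, $q_t\in L^2(\mathbb R)$.

Both factors are square integrable by (1), so Fubini's theorem applies. Substitute $y=x+W_s$. Since $W_r-W_s$ is centred Gaussian and independent of the increments after time $s$, the left side equals
$$\int (H-P_\alpha H)(y)\,(P_{v-s}H-P_{u-s}H)(y)\,dy=-\langle q_\alpha,P_{u-s}\,q_\beta\rangle .$$
Now $(I-P_\beta)q_\alpha=(I-P_\alpha)q_\beta$. In Fourier variables this reads
$$(1-e^{-\beta\zeta^2/2})\,\hat q_\alpha(\zeta)=(1-e^{-\alpha\zeta^2/2})\,\hat q_\beta(\zeta),$$
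so $\hat q_\alpha\overline{\hat q_\beta}\ge0$ almost everywhere. The Fourier multiplier of $P_{u-s}$ is positive, so Plancherel's theorem gives $\langle q_\alpha,P_{u-s}q_\beta\rangle\ge0$. ∎

Given a weight $g$, a function $f$ and a path $Z$, write
$$Q^f_t(Z)=\int_0^t g(Z_s)\big(f(Z_s)-f(Z_{\underline s})\big)\,ds .$$

**Proposition 2.** *Let $g$ be any bounded Lipschitz function, let $\kappa\in[0,1]$, and let $f$ be bounded and Borel with*
$$\|f(\cdot+z)-f\|_2\le K|z|^\kappa\qquad(z\in\mathbb R).\tag{2}$$
*Then for every grid, every $x\in\mathbb R$ and every $t\le T$,*
$$E|Q_t^f(x+W)|^2\le Ch^{1+\kappa}.$$
*The constant depends only on $T,\kappa,K$ and on bounds for $|f|,|g|,|g'|$.*

*Proof.* Write $Q_t=Q^f_t(B)$.

**Step 1: remove the weight.** Put
$$H(y)=g(y)f(y)-\int_0^y g'f,\qquad R(y,z)=\int_0^z g'(y+w)\big(f(y+w)-f(y)\big)\,dw .$$
Expanding the definitions gives
$$g(y+z)\big(f(y+z)-f(y)\big)=H(y+z)-H(y)+R(y,z).\tag{3}$$
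By Minkowski's inequality and (2), $\|R(\cdot,z)\|_2\le C|z|^{1+\kappa}$. Then (3) gives $\|H(\cdot+z)-H\|_2\le C(|z|^\kappa+|z|^{1+\kappa})$, so Lemma 1 applies to $H$.

Set $D_s=H(B_s)-H(B_{\underline s})$ and $R_s=R(B_{\underline s},B_s-B_{\underline s})$. By (3) and (1),
$$Q_t=\int_0^t(D_s+R_s)\,ds,\qquad \mathbf E D_s^2\le Ch^\kappa,\qquad \mathbf E R_s^2\le Ch^{1+\kappa}.$$

**Step 2: drop the off-diagonal terms.** By Lemma 1, $\mathbf E[D_sD_u]\le0$ unless $\underline s=\underline u$. The set $\{(s,u)\in[0,t]^2:\underline s=\underline u\}$ has area at most $th$, and on it $\mathbf E[D_sD_u]\le Ch^\kappa$. Hence
$$\mathbf E\,Q_t^2\le C\,th\cdot h^\kappa+Ct^2h^{1+\kappa}\le C\,t\,h^{1+\kappa}.\tag{4}$$

**Step 3: fix the starting point.** Let $\tau>0$ be a grid point. The density of $B_\tau$ is at most $\tau^{-1/2}$. The Markov property and (4), applied to the grid shifted by $\tau$, give
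$$E|Q_{\tau'}-Q_\tau|^2\le C\tau^{-1/2}(\tau'-\tau)\,h^{1+\kappa}\qquad(\tau\le\tau'\le T).\tag{5}$$
For $j\ge0$, let $\tau_j$ be the minimum of $t$ and the first grid point $\ge2^jh$. Then $\tau_j\le2^{j+1}h$, and $\tau_j=t$ for large $j$. If $\tau_j<t$, then $\tau_j$ is a grid point and $\tau_j\ge 2^jh$.

Since $f$ and $g$ are bounded, $|Q_{\tau_0}|\le Ch$. Applying (5) on each nonempty interval $(\tau_j,\tau_{j+1}]$ and using the triangle inequality,
$$(EQ_t^2)^{1/2}\le Ch+Ch^{(1+\kappa)/2}\sum_{j\ge0:\ 2^jh<T}(2^jh)^{1/4}\le Ch^{(1+\kappa)/2}.\qquad∎$$

## 3. Proof of Theorem A

Let $g(y)=\exp(-2\int_0^yb)$ again. Both $b$ and its primitive are bounded. Hence $g$ is bounded above, bounded away from zero, and Lipschitz, with $g'=-2bg$ almost everywhere.

### Proof of (ii)

The function $\omega(z)=\|b(\cdot+z)-b\|_2$ is even and subadditive, and $|b|_\kappa^2=2\int_0^\infty\omega(w)^2w^{-1-2\kappa}dw$. For $z>0$, average the inequality $\omega(z)^2\le2\omega(w)^2+2\omega(z-w)^2$ over $w\in(0,z)$. This gives
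$$\omega(z)^2\le\frac4z\int_0^z\omega(w)^2\,dw\le2|b|_\kappa^2\,z^{2\kappa}.\tag{6}$$
So $b$ satisfies (2). Condition on $\xi$ and apply Proposition 2.

### Proof of (i)

**Zvonkin's transformation.** The function $\varphi(y)=\int_0^yg$ is bi-Lipschitz, and $\frac12\varphi''=-bg$ almost everywhere. Itô's formula holds for $C^1$ functions with Lipschitz derivative, by the Itô–Tanaka and occupation times formulas [RY, §VI.1]. It gives
$$\varphi(X_t)-\varphi(Y_t)=\int_0^t\big[(ga)(X_s)-(ga)(Y_s)\big]ds+\int_0^t\big[g(X_s)-g(Y_s)\big]dW_s+Q^\mu_t(Y).\tag{7}$$
The functions $ga$ and $g$ are Lipschitz, and $|X_t-Y_t|\le2T\|\mu\|_\infty$. Itô's isometry and Gronwall's lemma therefore yield
$$\sup_{t\le T}E|X_t-Y_t|^2\le C\sup_{t\le T}\big(E|Q_t^a(Y)|^2+E|Q_t^b(Y)|^2\big).\tag{8}$$

**The smooth part.** Put $\Delta_s=W_s-W_{\underline s}$, so that $Y_s-Y_{\underline s}=\Delta_s+O(h)$. By Taylor's formula and the Lipschitz property of $g$,
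$$g(Y_s)\big(a(Y_s)-a(Y_{\underline s})\big)=(ga')(Y_{\underline s})\,\Delta_s+O(h+\Delta_s^2).$$
The remainder has second moment $O(h^2)$. The leading term has second moment $O(h)$, and its values at times $s,u$ are orthogonal unless $\underline s=\underline u$. The area bound from Step 2 gives
$$E|Q_t^a(Y)|^2\le Ch^2.\tag{9}$$

**The rough part.** Let
$$\rho=\exp\Big(-\int_0^T\mu(Y_{\underline s})\,dW_s-\frac12\int_0^T\mu(Y_{\underline s})^2\,ds\Big).$$
By Girsanov's theorem, the law of $Y$ under $\rho\,dP$ is the law of $\xi+W$ under $P$. For $q>0$, the stochastic exponential of $q\int\mu(Y_{\underline s})\,dW_s$ has mean one. Hence $E\rho^{-q}\le\exp\big(\frac12(q^2+q)T\|\mu\|_\infty^2\big)$.

The variable $U=|Q_t^b(Y)|^2$ satisfies $U\le C$ and $E[\rho U]=\mathcal W_t$. By Hölder's inequality,
$$E|Q_t^b(Y)|^2=EU\le\big(E[\rho U]\big)^{1-\varepsilon}\big(E[\rho^{-(1-\varepsilon)/\varepsilon}U]\big)^{\varepsilon}\le C_\varepsilon\mathcal W_t^{1-\varepsilon}.\tag{10}$$
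Together, (8), (9) and (10) prove (i).

### Proof of (iii)

Apply (i) with $\varepsilon/(1+\kappa)$ in place of $\varepsilon$, and insert (ii). This completes the proof of Theorem A. ∎

## 4. Supplement: no ε, all moments, weaker hypotheses

Proposition 2 is uniform in the starting point, so it improves itself to all moments. This is the John–Nirenberg principle, which was applied to quadrature errors in [L] and [BDG2]. It leads to the following statement, which to my knowledge is new.

**Theorem B.** *Let $\mu$ be bounded and Borel, let $\kappa\in[0,1]$, and suppose that*
$$\sup_{y\in\mathbb R}\int_y^{y+1}|\mu(w+z)-\mu(w)|^2\,dw\le K^2|z|^{2\kappa}\qquad(|z|\le1).\tag{11}$$
*Then for every $p\in[2,\infty)$ and every grid,*
$$\Big(E\sup_{t\le T}|X_t-Y_t|^p\Big)^{1/p}\le C_p\,h^{(1+\kappa)/2}.$$

By (6), condition (11) follows from (A1) and (A2). It also holds:

* with $\kappa=0$ for every bounded drift;
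* with $\kappa=\frac12$ for drifts of bounded variation;
* with the Hölder exponent $\kappa$ for bounded Hölder drifts.

The last two rates match exactly the known lower bounds: $cn^{-3/4}$ for certain discontinuous drifts [MY], and $cn^{-(1+\kappa)/2}$ for certain $\kappa$-Hölder drifts [EMY].

*Proof.* For a process $V$, write $V^*=\sup_{t\le T}|V_t|$.

**Splitting the drift.** Take $a(y)=\int_0^1\mu(y+w)\,dw$ and $b=\mu-a$. Then $a$ is bounded and Lipschitz, and
$$\int_0^yb=\int_0^1\Big(\int_0^w\mu-\int_y^{y+w}\mu\Big)\,dw$$
is bounded. So $g$ and $\varphi$ have the same properties as in Section 3, and (7) holds. The Burkholder–Davis–Gundy inequality and Gronwall's lemma, followed by Cauchy–Schwarz with the density $\rho$, give
$$\|(X-Y)^*\|_{L^p}\le C\|Q^\mu(Y)^*\|_{L^p}\le C\sup_x\|Q^\mu(x+W)^*\|_{L^{2p}}.\tag{12}$$

**Higher moments.** Let $f$ be as in Proposition 2, let $Q=Q^f(x+W)$, and let $(\mathcal G_t)$ be the augmented filtration of $W$. Between time $t$ and the next grid point, $Q$ changes by $O(h)$. From that grid point on, the Markov property and Proposition 2 apply. Hence
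$$E[(Q_T-Q_t)^2\mid\mathcal G_t]\le\eta^2\quad(t\le T),\qquad\text{where }\eta=Ch^{(1+\kappa)/2}.$$
The bounded continuous martingale $M_t=E[Q_T\mid\mathcal G_t]$ thus satisfies $(M-Q)^*\le\eta$. Its bracket $A$ satisfies
$$E[A_T-A_t\mid\mathcal G_t]=\operatorname{Var}(Q_T\mid\mathcal G_t)\le\eta^2 .$$
For integers $m\ge2$, optional projection gives
$$EA_T^m=m\,E\int_0^T(A_T-A_t)\,d(A_t^{m-1})\le m\,\eta^2\,EA_T^{m-1},$$
so $EA_T^m\le m!\,\eta^{2m}$. Since $Q^*\le2\eta+(M-M_0)^*$, the Burkholder–Davis–Gundy inequality yields
$$\|Q^f(x+W)^*\|_{L^q}\le C_q\,h^{(1+\kappa)/2}\qquad(q<\infty).\tag{13}$$

**Localisation.** Fix $x$. For $j\in\mathbb Z$, put $\chi_j(y)=(1-|y-x-j|)^+$ and $f_j=\chi_j\mu$, so that $\mu=\sum_jf_j$.

Each $f_j$ satisfies (2) with a constant independent of $j$ and $x$. For $|z|\le1$, this follows from (11) and $\|\chi_j(\cdot+z)-\chi_j\|_2\le\sqrt2\,|z|$. For $|z|>1$, it follows from $\|f_j\|_2\le\|\mu\|_\infty$.

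Moreover, $Q^{f_j}(x+W)^*=0$ unless $W^*\ge|j|-1$. By Hölder's inequality and (13) with $q=4p$,
$$\|Q^\mu(x+W)^*\|_{L^{2p}}\le Ch^{(1+\kappa)/2}\sum_{j\in\mathbb Z}P\big(W^*\ge|j|-1\big)^{1/(4p)}\le Ch^{(1+\kappa)/2}.$$
Inserting this into (12) finishes the proof. ∎
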